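# Levinson's theorem for matrix Schrödinger operators on ℤ without a first moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Levinson's theorem for discrete Schrödinger operators with summable matrix potentials whose signed tails behave like $C/N$, with $C$ an arbitrary Hermitian matrix. The threshold corrections are explicit. Resonances, threshold eigenvalues and infinitely many bound states are allowed. The identity always holds in a logarithmic mean. It holds as an ordinary limit if the bound states are finite in number and a second tail condition is met. For the whole class $\|V(n)\|\le c/n^2$ we show that the error in Levinson's formula is bounded if $c<3/4$ and grows at most like an iterated logarithm if $c>3/4$, and we find the sharp constant.

## 1. Introduction and results

Let $H=H_0+V$ act on $\ell^2(\mathbb Z,\mathbb C^L)$, where $H_0\psi(n)=\psi(n+1)+\psi(n-1)$. Throughout,
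$$V(n)=V(n)^*,\qquad \sum_n\|V(n)\|<\infty .$$
Let $\xi$ be Krein's spectral shift function of $(H,H_0)$. For $E>2$, $\xi(E)$ is the number of eigenvalues above $E$, and $-\xi(-E)$ is the number below $-E$. On $(-2,2)$ the function $\xi$ is continuous, and the scattering matrix satisfies $\det S(E)=e^{-2\pi i\xi(E)}$. The total scattering phase is therefore
$$w(t)=-\frac1{2\pi i}\int_{-2+t}^{2-t}d\log\det S(E)=\xi(2-t)-\xi(-2+t).$$
Let $J_b^+$ and $J_b^-$ count the eigenvalues above $2$ and below $-2$, and put $J_b=J_b^++J_b^-$.

### Previous results

Ballesteros, Franco Córdova, Naumkin and Schulz-Baldes [1] proved that if $\sum|n|\|V(n)\|<\infty$, then $J_b<\infty$ and
$$\lim_{t\downarrow0}w(t)=J_b+\tfrac12(J_h^++J_h^-)-L. \tag{1}$$
Here $J_h^\pm$ is the dimension of the space of bounded solutions of $H\psi=\pm2\psi$. The scalar theory is due to Hinton, Klaus and Shaw [3]. To my knowledge, [1] remains the most general Levinson theorem for these operators. Later work concerns resolvent and dispersive estimates [4], or finite-rank models with embedded thresholds [5].

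In the continuum, the following is known at or beyond inverse-square decay.

- Jia, Nicoleau and Wang [6] proved a Levinson theorem with fractional resonance weights on $\mathbb R^n$, $n\ge2$. Their potentials are smooth, strictly subcritical for Hardy's inequality, and equal to $q(\theta)r^{-2}+O(r^{-\rho})$ with $\rho>\max(6,n+2)$.
- Infinitely many bound states occur in the phase-shift asymptotics of Skibsted and Wang [7] and in the exactly solvable models of Inoue and Richard [8].
- For tails $q_0x^{-a}$ with $1<a<2$, the phase diverges (Yafaev [9]).

### New results

Put $T_V^r(N)=\sum_{n>N}V(n)$ and $T_V^l(N)=\sum_{n\le-N}V(n)$. We use two hypotheses.

**(A)** The limits $C_e=\lim_{N\to\infty}N\,T^e_V(N)$ exist for $e=l,r$.

**(B)** $V=V_1+V_2$, where $\sum_{|n|>N}\|V_1(n)\|=O(1/N)$ and $\sum_N\|T^e_{V_2}(N)\|<\infty$ for $e=l,r$.

Both hold for the following potentials and their sums:

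- potentials with a first moment;
- potentials equal to $C_en^{-2}+o(n^{-2})$ at the end $e$, with arbitrary Hermitian $C_l,C_r$;
- oscillating tails such as $\cos n/(|n|\log^2|n|)$, which have no finite moment of any positive order.

For a nonzero solution of $H\psi=\pm2\psi$, let $\rho(\psi)=\limsup_{|n|\to\infty}\log|\psi(n)|/\log|n|$. Define the growth exponents $\rho^\pm_1\le\dots\le\rho^\pm_{2L}$ by requiring that the solutions with $\rho(\psi)\le\rho$ form a space of dimension $\#\{j:\rho_j^\pm\le\rho\}$. With $x_+=\max(x,0)$, set
$$\delta^0_\pm=\sum_{j=1}^{2L}\min\Big\{1,\big(\tfrac12-\rho_j^\pm\big)_+\Big\}-\frac12\sum_{e=l,r}\operatorname{Tr}\big(\tfrac14\mp C_e\big)_+^{1/2}. \tag{2}$$
The weights in the first sum are the analogues of those in [6].

For $0<t\le1$ define the threshold defects
$$\delta_+(t)=\xi(2-t)-\xi(2+t),\qquad \delta_-(t)=\xi(-2-t)-\xi(-2+t).$$
If $\mathcal N(t)$ counts the eigenvalues with $|E|>2+t$, then
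$$w(t)=\mathcal N(t)+\delta_+(t)+\delta_-(t).$$

**Theorem 1.** *Assume (A), and fix either sign.*

*(a) Whether or not $J_b^\pm$ is finite,*
$$\lim_{\eta\downarrow0}\frac1{\log(1/\eta)}\int_0^1\delta_\pm(t)\,\frac{t\,dt}{t^2+\eta^2}=\delta_\pm^0 .$$

*(b) If $J_b^\pm<\infty$, then $\displaystyle\lim_{\eta\downarrow0}\int_0^1\delta_\pm(t)\frac{\eta\,dt}{(t+\eta)^2}=\delta^0_\pm$.*

*(c) If (B) holds, then $\delta_\pm$ is bounded. If moreover $J_b^\pm<\infty$, then*
$$\lim_{t\downarrow0}\delta_\pm(t)=\delta_\pm^0 .$$

*(d) $J_b^\pm$ is finite if $\pm C_e<\frac14$ at both ends. It is infinite if some $\pm C_e$ has an eigenvalue greater than $\frac14$.*

Part (d) is a criterion of the classical Hille–Kneser type and is a by-product of the proof. If $J_b^\pm=\infty$, then $\delta_\pm$ has infinitely many integer jumps, so some averaging is necessary.

**Corollary 2.** *Assume (A), (B) and $\|C_l\|,\|C_r\|<\frac14$. Then $J_b<\infty$ and*
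$$\lim_{t\downarrow0}w(t)=J_b+L-\frac12\sum_{j=1}^{2L}(\rho_j^++\rho_j^-).$$
*If $C_l=C_r=0$, this is formula (1), with $J_h^\pm$ the dimension of the space of solutions of size $O(|n|^{1/2})$.*

Under a first moment condition such solutions are bounded [2, Lemma 25 of the arXiv version], so the result of [1] is a special case. In general they need not be bounded. For example, $\log(2+|n|)$ solves $H\psi=2\psi$ for a potential $V=o(n^{-2})$.

The next theorem assumes no asymptotics at all.

**Theorem 3.** *Suppose $\limsup_{|n|\to\infty}n^2\|V(n)\|\le c$, and put $\nu=\sqrt{c+1/4}$. If $c<3/4$, then $\delta_\pm$ is bounded. If $c>3/4$, then*
$$\limsup_{t\downarrow0}\frac{|\delta_\pm(t)|}{\log\log(1/t)}\le\frac{2L}{\log\frac{\nu+1}{\nu-1}} . \tag{3}$$
*For every $L$ and every $c>3/4$ there is such a potential with $J_b^+=0$ for which $\delta_+$ gives equality in (3).*

Finally, neither hypothesis of Theorem 1 can be dropped, and the rate $O(1/N)$ in (B) is optimal.

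**Theorem 4.** *Let $L=1$.*

*(a) For every $c>0$ there is $V$ with $|V(n)|\le c/n^2$ and $J_b^+=0$ for which the logarithmic mean of $\delta_+$ has no limit.*

*(b) For every positive $\Theta(n)\to\infty$ there is a summable $V$ satisfying (A) with $C_l=C_r=0$ and $|V(n)|\le\Theta(|n|)/n^2$, for which $\delta_+$ is unbounded.*

The proof in [1] uses Jost solutions at the thresholds, which need not exist here. Instead we compute scaling limits of the Jost determinant.

## 2. Preliminaries

We write $a\lesssim b$ for $a\le\text{const}\cdot b$. We use the following standard facts [10, Ch. 8]. Spectral shift functions are additive. They are bounded in $L^1$ by the trace norm of the perturbation and in $L^\infty$ by its rank. For nonreal $E$,
$$D(E):=\det\big(1+V(H_0-E)^{-1}\big)=\exp\int\frac{\xi(x)\,dx}{x-E}. \tag{4}$$
Conjugation by $(-1)^n$ turns $H_0+V$ into $-(H_0-V)$. It therefore suffices to treat the threshold $+2$.

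### Folding

Put $d=2L$ and $u(n)=(\psi(n),\psi(1-n))$ for $n\ge1$. Then $2-H$ becomes the operator $h$ on $\ell^2(\mathbb N,\mathbb C^d)$ given by
$$\tau u(n)=2u(n)-u(n+1)-u(n-1)+W(n)u(n)$$
with $u(0)=0$, where
$$W(n)=-\operatorname{diag}(V(n),V(1-n))-1_{\{n=1\}}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $h_0$ be the operator with $W=0$. Hypothesis (A) says that $Q(n)=\sum_{m>n}W(m)$ satisfies
$$nQ(n)\to C:=-\operatorname{diag}(C_r,C_l).$$

Inner products are antilinear in the first slot. The Wronskian $[u,v]_n=\langle u(n),v(n+1)\rangle-\langle u(n+1),v(n)\rangle$ satisfies
$$[u,v]_N-[u,v]_0=\sum_{n=1}^N\big(\langle\tau u(n),v(n)\rangle-\langle u(n),\tau v(n)\rangle\big). \tag{5}$$
Let $\mathcal X$ be the $2d$-dimensional space of sequences $(u(n))_{n\ge0}$ with $\tau u=0$ on $n\ge1$. On $\mathcal X$ the Wronskian is constant and nondegenerate. The subspace $\mathcal R=\{u\in\mathcal X:u(0)=0\}$ is its own annihilator, and it corresponds to the solutions of $H\psi=2\psi$.

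For $m\ge1$ and $a\in\mathbb C^d$, let $I_ma\in\mathcal X$ have the values $0$ at $m$ and $-a$ at $m+1$. Then $\tau(1_{\{n>m\}}I_ma)=1_{\{n=m\}}a$.

### The Jost determinant

Write $\lambda=2-2\cos k$ and $z=e^{ik}$, with $|z|\le1$ and $z^2\ne1$. The matrix Jost solution of $\tau f=\lambda f$ is $f(n,k)=z^ng(n)$, where
$$g(n)=1+\sum_{m>n}\frac{z^{2(m-n)}-1}{z-z^{-1}}W(m)g(m). \tag{6}$$
Iteration shows that $g(n)$ is continuous in $z$, analytic for $|z|<1$, and satisfies
$$\|g(n)-1\|\le\exp\Big(\frac2{|1-z^2|}\sum_{m>n}\|W(m)\|\Big)-1. \tag{7}$$

Put $F(k)=\det f(0,k)$. The Jost–Pais identity states that $F(k)=\det(1+(h_0-\lambda)^{-1}W)$ for $|z|<1$. To check it, let $s(n)=\sin kn/\sin k$. The kernel of $(h_0-\lambda)^{-1}$ is $z^ns(m)-1_{\{m>n\}}s(m-n)$, a rank-$d$ term plus a strictly triangular one. For finitely supported $W$, the determinant thus equals $\det(1+\sum_m s(m)W(m)f(m,k))=F(k)$. Both sides are continuous in $W\in\ell^1$.

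For $V=0$ we have $F=(1-z^2)^L$. Hence
$$D(2-\lambda)=(1-z^2)^{-L}F(k),\qquad F(-\bar k)=\overline{F(k)}. \tag{8}$$
For real $k$ we have $[fa,fa]=2i|a|^2\sin k$, so $F(k)\neq0$. This gives the continuity of $\xi$ on $(-2,2)$.

## 3. Solutions at large scales

In Sections 3–5 we assume (A).

### Scaling

As is customary for oscillating potentials (see [11]), we work with the primitive $Q$. Put $p(n)=u(n+1)-u(n)+Q(n)u(n)$. The equation $\tau u=\lambda u$ becomes
$$p(n+1)=p(n)+Q(n)\big(p(n)-Q(n)u(n)\big)-\lambda u(n+1).$$
Encode the Cauchy data at $n$ by
$$Y_nu=\big(n^{-1/2}u(n),\ n^{1/2}p(n)-(C+\tfrac12)n^{-1/2}u(n)\big)\in\mathbb C^{2d}.$$
Then $[u,v]_n=\omega(Y_nu,Y_nv)$, where $\omega((a,b),(a',b'))=\langle a,b'\rangle-\langle b,a'\rangle$. Substitution gives
$$Y_{n+1}u=\Big(1+\frac{A_n-\lambda n^2B_n}{n}\Big)Y_nu,\qquad A_n\to A=\begin{pmatrix}0&1\\C+\frac14&0\end{pmatrix},\quad B_n\to\begin{pmatrix}0&0\\1&0\end{pmatrix},$$
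with $A_n,B_n$ independent of $\lambda$. Convergence of Euler's scheme yields the following principle.

**(S)** *Let $\tau u_N=\lambda_Nu_N$, $N^2\lambda_N\to\zeta$ and $Y_Nu_N\to y$. Then, locally uniformly in $x>0$,*
$$Y_{\lceil xN\rceil}u_N\to\mathsf Y(x)=\big(x^{-1/2}\mathsf u,\ x^{1/2}\mathsf u'-\tfrac12x^{-1/2}\mathsf u\big),$$
*where $\mathsf u$ is the solution with $\mathsf Y(1)=y$ of*
$$-\mathsf u''+Cx^{-2}\mathsf u=\zeta\mathsf u. \tag{9}$$

For $\zeta=0$ we have $\mathsf Y(x)=x^Ay$, and we write $\mathsf u=\mathsf u_y$.

### Zero energy

Let $\mathcal E_\sigma$ be the spectral subspace of $A$ for the eigenvalues with real part $\sigma$, and let $e_\sigma=\dim\mathcal E_\sigma=e_{-\sigma}$. For $\sigma\ne0$, $A$ acts on $\mathcal E_\sigma$ as the scalar $\sigma$. Also $\mathcal E_0=\mathcal C\oplus\mathcal C$, where $\mathcal C$ is the spectral subspace of $C$ for $(-\infty,-\frac14]$.

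The first two parts of the next lemma are a form of Perron's theorem.

**Lemma 5.** *(i) For $0\ne u\in\mathcal X$, the limit $\sigma(u)=\lim\log|Y_nu|/\log n$ exists, and $\limsup\log|u(n)|/\log n=\sigma(u)+\frac12$. The space $\mathcal X_{\le\sigma}=\{u:\sigma(u)\le\sigma\}\cup\{0\}$ has dimension $\sum_{s\le\sigma}e_s$.*

*(ii) Let $\mathcal X_\sigma$ be any complement of $\mathcal X_{<\sigma}$ in $\mathcal X_{\le\sigma}$. Then $Y_n\mathcal X_\sigma\to\mathcal E_\sigma$, and for each $\eta>0$,*
$$|Y_nu|\lesssim(n/m)^\sigma\max(n/m,m/n)^\eta\,|Y_mu|\qquad(u\in\mathcal X_\sigma,\ n,m\ge1).$$

*(iii) The annihilator of $\mathcal R\cap\mathcal X_{\le-\sigma}$ is $\mathcal R+\mathcal X_{<\sigma}$. The numbers $r_\sigma=\#\{j:\rho_j^+=\sigma+\frac12\}$ satisfy $r_\sigma+r_{-\sigma}=e_\sigma$.*

*Proof.* By (S), the vectors $y_j=Y_{2^j}u$ satisfy $y_{j+1}=(2^A+o(1))y_j$. Fix a real $a$ with $e_a=0$, and split $y=y^<+y^>$ along $\mathcal E_{<a}\oplus\mathcal E_{>a}$. Choose norms in which $2^{A-a}$ strictly contracts the first summand and strictly expands the second. Put $\varrho_j=|y_j^<|/|y_j^>|$.

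For each $R>0$, the cone $\{\varrho<R\}$ is forward invariant from some time on, independently of $u$. Inside it, $\varrho_{j+1}\le\mu\varrho_j+o(1)$ with $\mu<1$. Every nonzero solution is therefore of one of two types:

- *fast*: $\varrho_j\to0$ and $2^{-aj}|y_j|\to\infty$;
- *slow*: $\varrho_j\to\infty$ and $2^{-aj}|y_j|\to0$.

The slow solutions form a subspace that avoids the cone $\{\varrho<1\}$ from a fixed time $j_0$ on. Its dimension is thus at most $\dim\mathcal E_{<a}$. Conversely, the solutions with $y_J^>=0$ avoid this cone for $j_0\le j\le J$. A limit point of these subspaces as $J\to\infty$ consists of slow solutions, so the dimension equals $\dim\mathcal E_{<a}$.

Varying $a$ gives the existence of $\sigma(u)$ and the dimension formula. By (S), $\max_{N\le n\le2N}|u(n)|$ is comparable to $N^{1/2}|Y_Nu|$. This proves (i).

Nonzero elements of $\mathcal X_\sigma$ are slow for $a>\sigma$ and fast for $a<\sigma$. The convergence of $\varrho_j$ is uniform on $\mathcal X_\sigma$. In the slow case, each cone is avoided from a fixed time on. In the fast case, use compactness of the unit sphere and the fact that the cones are open and invariant. Together with (S), this gives $Y_n\mathcal X_\sigma\to\mathcal E_\sigma$. The $\mathcal E_\sigma$-component of $y_j$ then evolves by $2^A|_{\mathcal E_\sigma}+o(1)$, which gives the bound in (ii).

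Since the Wronskian is constant, $[u,v]=0$ when $\sigma(u)+\sigma(v)<0$. By dimension, the annihilator of $\mathcal X_{\le-\sigma}$ is $\mathcal X_{<\sigma}$. This gives the first claim of (iii). Taking dimensions in that claim gives $\sum_{s\ge\sigma}r_{-s}=\sum_{s\ge\sigma}(e_s-r_s)$ for all $\sigma$, and the second claim follows. ∎

From now on, fix complements $\mathcal R_\sigma$ of $\mathcal R\cap\mathcal X_{<\sigma}$ in $\mathcal R\cap\mathcal X_{\le\sigma}$, so that $\dim\mathcal R_\sigma=r_\sigma$. Extend them to complements $\mathcal X_\sigma=\mathcal R_\sigma\oplus\mathcal T_\sigma$.

**Lemma 6.** *If $J_b^+<\infty$, then $C\ge-\frac14$ and $Y_N\mathcal R_0\to\mathcal C\oplus0=\ker A$.*

*Proof.* Assume $\mathcal C\ne0$, since otherwise there is nothing to prove. The form of $h$ has a negative definite subspace of maximal dimension whose vectors are supported in some interval $[1,N_0]$. By maximality,
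$$h\chi=0\text{ on }[1,N_0]\quad\Longrightarrow\quad\langle\chi,h\chi\rangle\ge0. \tag{10}$$

Let $\Lambda$ be a limit point of $Y_N\mathcal R_0$. It is an $\omega$-isotropic subspace of $\mathcal C\oplus\mathcal C$ of dimension $\dim\mathcal C$. We claim that $\mathsf u_y$ has no zero when $0\ne y\in\Lambda$.

Suppose that $\mathsf u_y(x_0)=0$, so that $a=\mathsf u_y'(x_0)\ne0$. Choose $u=u_N\in\mathcal R_0$ with $Y_Nu\to y$ along a subsequence. For small $\eta>0$, put $x_1=x_0-\eta$, $x_2=x_0+\eta$ and $n_j=\lceil x_jN\rceil$. The two-point problem for (9) with $\zeta=0$ is uniquely solvable on $[x_1,x_2]$. By (S), for large $N$ there is $v\in\mathcal X$ with $v(n_1)=u(n_1)$ and $v(n_2)=0$, and it has a scaling limit $\mathsf v$.

Let $\chi$ equal $u$ up to $n_1$, equal $v$ on $[n_1,n_2]$, and vanish afterwards. Then $h\chi$ is supported in $\{n_1,n_2\}$, and
$$\langle\chi,h\chi\rangle=\langle u(n_1),u(n_1+1)-v(n_1+1)\rangle\to\langle\mathsf u_y(x_1),\mathsf u_y'(x_1)-\mathsf v'(x_1)\rangle=-\tfrac\eta2|a|^2+O(\eta^2).$$
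This contradicts (10) and proves the claim.

Consequently $e^{sA}\Lambda$ is the graph of a Hermitian matrix $Z(s)$ on $\mathcal C$ for every real $s$, and
$$Z'=(C+\tfrac14)|_{\mathcal C}-Z^2.$$
Thus $(\operatorname{tr}Z)'\le-(\operatorname{tr}Z)^2/\dim\mathcal C$. A solution of this inequality on all of $\mathbb R$ vanishes identically, since otherwise it blows up in finite forward or backward time. Hence $\operatorname{tr}Z^2=\operatorname{tr}(C+\frac14)|_{\mathcal C}\le0$. So $Z=0$, and $C=-\frac14$ on $\mathcal C$. ∎

### Jost solutions

Let $\Omega=\{\operatorname{Im}\kappa>0\}$. If (B) holds, let instead $\Omega=\{\operatorname{Im}\kappa\ge0,\ \kappa\ne0\}$. Equation (9) with $\zeta=\kappa^2$ has a unique matrix solution with $e^{-i\kappa x}\mathsf u(x)\to1$ at infinity. Let $\mathbf f(\kappa)$ be its $2d\times d$ matrix of data $\mathsf Y(1)$.

**Lemma 7.** *$N^{1/2}Y_Nf(\cdot,\kappa/N)\to\mathbf f(\kappa)$ uniformly on compact subsets of $\Omega$.*

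*Proof.* Let $k=\kappa/N$ and $M=\lceil RN\rceil$ with $R$ large. Put $\nabla g(n)=g(n+1)-g(n)$ and
$$S_\theta(n)=\sum_{m>n}\theta^{m-n-1}W(m)g(m),\qquad\theta\in\{1,z^2\}.$$
By (6), $\nabla g=-zS_{z^2}$ and $(z-z^{-1})(g-1)=z^2S_{z^2}-S_1$. Summation by parts gives
$$S_\theta(n)=Q(n)g(n+1)+\sum_{m>n}\theta^{m-n-1}Q(m)\big((\theta-1)g(m+1)+\nabla g(m)\big). \tag{11}$$
Let $g_*=\sup_{n\ge M}\|g(n)\|$ and $b(n)=\sup_{m\ge n}\|\nabla g(m)\|$. The constants below do not depend on $R$.

First let $\kappa$ range over a compact subset of the open half-plane. Then $\sum_j|z|^{2j}\lesssim1/|k|$, so (11) gives
$$b(n)\lesssim \frac{g_*}{n}+\frac{b(n)}{n|k|}\qquad(n\ge M).$$
For large $R$ it follows that $b(n)\lesssim g_*/n$. Then (11) gives $\|S_1(n)\|\lesssim g_*/n$ as well.

Now assume (B), and split $W=W_1+W_2$ accordingly. Estimate the $W_1$-part of $S_\theta$ directly. Apply (11) to the $W_2$-part, whose primitive $Q_2$ is summable and $O(1/n)$. With $\epsilon_M=\sum_{m\ge M}\|Q_2(m)\|\to0$, we get
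$$\|S_\theta(n)\|\lesssim g_*/M+\epsilon_M\big(|k|g_*+b(M)\big)\qquad(n\ge M).$$
The term with $b(M)$ is absorbed as before.

In both cases,
$$\sup_{n\ge M}\big(\|g(n)-1\|+N\|\nabla g(n)\|\big)\lesssim(R^{-1}+o(1))\,g_*,$$
and hence $g_*\le2$ for large $R$ and $N$. By (S), $N^{1/2}Y_Nf$ is bounded. Along any sequence $\kappa_N\to\kappa$, each limit point gives a solution of (9) with $\|e^{-i\kappa R}\mathsf u(R)-1\|\lesssim1/R$ for all large $R$. So the limit point is $\mathbf f(\kappa)$. ∎

## 4. Scaling limits of the Jost determinant

Put $\alpha=2\delta_+^0+L$.

**Proposition 8.** *There are $\varepsilon>0$ and constants $c_N\neq0$ with $|c_N|=N^{-\alpha+o(1)}$ for which the following holds. Every sequence $N\to\infty$ has a subsequence along which*
$$F(\kappa/N)/c_N\to\Phi(\kappa)$$
*uniformly on compact subsets of $\Omega\cap\{|\kappa|<2\varepsilon\}$. The limit has no zeros off the imaginary axis. If $\mathcal E_0=0$ or $J_b^+<\infty$, then $\Phi(\kappa)$ is a nonzero multiple of $\kappa^\alpha$.*

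*Proof.* Solutions with $\sigma\le-1$ are square summable or nearly so, and they need separate treatment. Define
$$\mathcal K=\bigoplus_{\sigma\le-1}\mathcal R_\sigma,\qquad\mathcal T=\bigoplus_{\sigma\ge1}\mathcal T_\sigma,\qquad\mathcal R'=\bigoplus_{|\sigma|<1}\mathcal R_\sigma\oplus\bigoplus_{\sigma\ge1}\mathcal X_\sigma,$$
and let $\mathcal Z=\mathcal R\oplus\mathcal T=\mathcal R'\oplus\mathcal K$. By Lemma 5(iii), the Wronskian pairs $\mathcal K$ and $\mathcal T$ nondegenerately. They have the same dimension $r$, and $\dim\mathcal R'=d$. Put
$$\beta=\sum_{|\sigma|<1}\sigma r_\sigma+\sum_{\sigma\ge1}\sigma e_\sigma .$$
By (2) and Lemma 5(iii),
$$2\delta_+^0=\sum_{\sigma>0}\big(2\min(\sigma,1)r_{-\sigma}-\sigma e_\sigma\big)=2r-\beta,\qquad\text{so}\quad\alpha=\tfrac d2+2r-\beta. \tag{12}$$

**Step 1: a Green operator.** We use an operator of Lyapunov–Perron type. Let $\Pi$ project $\mathcal X$ onto $\bigoplus_{\sigma\ge1}\mathcal X_\sigma$ along $\mathcal X_{<1}$. For $\chi:[1,N]\to\mathbb C^d$ and $0\le n\le N+1$, put
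$$\Sigma\chi=\sum_{m=1}^NI_m\chi(m)\in\mathcal X,\qquad G\chi(n)=\sum_{1\le m<n}\big(I_m\chi(m)\big)(n)-(\Pi\Sigma\chi)(n).$$
Then $\tau G\chi=\chi$ on $[1,N]$. The sequence $G\chi$ agrees with $-\Pi\Sigma\chi$ at $n=0,1$, and with $(1-\Pi)\Sigma\chi$ at $n=N,N+1$.

Identify $\chi$ with the step function $\hat\chi(x)=N^{-1/2}\chi(\lceil Nx\rceil)$ in $\mathcal H=L^2((0,1),\mathbb C^d)$. Thus $\|\hat\chi\|^2=N^{-2}\sum_{n=1}^N|\chi(n)|^2$. The maps $N^{-2}G$ and $N^{-2}Y_N(1-\Pi)\Sigma$ become integral operators with step kernels,
$$G_N:\mathcal H\to\mathcal H,\qquad\Gamma_N:\mathcal H\to\mathbb C^{2d}.$$
The kernel of $G_N$ is $N^{-1}G(\lceil Nx\rceil,\lceil Nx'\rceil)$.

Choose $b\in(\frac12,1)$ larger than every $|\sigma|<1$ with $e_\sigma\ne0$. We have $Y_mI_ma=(0,-m^{1/2}a)$. By Lemma 5(ii), the projections associated with $\mathbb C^{2d}=\bigoplus Y_m\mathcal X_\sigma$ converge, and
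$$\|G(n,m)\|\lesssim\sqrt{nm}\,\max\{1,(n/m)^b\},\qquad\|Y_N(1-\Pi)I_m\|\lesssim\sqrt m\,(N/m)^b.$$
So the kernels of $G_N$ and $\Gamma_N$ are dominated by a multiple of $(x')^{1/2-b}$, which is square integrable. By (S) they converge almost everywhere. Hence $G_N\to G_\infty$ and $\Gamma_N\to\Gamma_\infty$ in Hilbert–Schmidt norm.

The traces of $G_N$ also converge, because $G(n,n)/n$ converges. Therefore $\det(1-\zeta G_N)$ converges locally uniformly to an entire function $\mathsf d(\zeta)$ with $\mathsf d(0)=1$.

Let $k=\kappa/N$ and $\lambda=2-2\cos k$, so that $N^2\lambda\to\kappa^2$. Choose $\varepsilon$ so small that $\|N^2\lambda G_N\|\le\frac12$ and $\mathsf d(\kappa^2)\ne0$ for $|\kappa|\le2\varepsilon$. For $u\in\mathcal Z$, let $u_\lambda$ solve $u_\lambda=u+\lambda Gu_\lambda$. Then $\tau u_\lambda=\lambda u_\lambda$ on $[1,N]$, and
$$\hat u_\lambda=(1-N^2\lambda G_N)^{-1}\hat u,\qquad Y_Nu_\lambda=Y_Nu+N^2\lambda\,\Gamma_N\hat u_\lambda. \tag{13}$$
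At $n=0,1$, the sequence $u_\lambda$ agrees with
$$\Psi u:=u-\lambda\Pi\Sigma u_\lambda\in\mathcal Z.$$
On $[1,N]$ the operator $G+\Pi\Sigma$ is strictly triangular. The identity $\det(1-XY)=\det(1-YX)$ therefore gives
$$1=\det(1-\lambda G-\lambda\Pi\Sigma)=\det(1-\lambda G)\,\det\Psi. \tag{14}$$

**Step 2: limits of solutions.** Let $u=u_N\in\mathcal R'$ and $Y_Nu\to y$. Then $y\in\mathcal E_{>-1}$, and $|\hat u(x)|\lesssim x^{1/2-b}$ by Lemma 5(ii). So $\hat u\to\mathsf u_y$ in $\mathcal H$. By (13), $\hat u_\lambda$ converges in $\mathcal H$, and
$$Y_Nu_\lambda\to U(\kappa)y:=y+\kappa^2\Gamma_\infty(1-\kappa^2G_\infty)^{-1}\mathsf u_y .$$
After decreasing $\varepsilon$, the map $U(\kappa)$ is injective on $\mathcal E_{>-1}$.

Next let $\phi=\phi_N\in\mathcal K$ with $\|\hat\phi\|=1$. We claim that $Y_N\phi\to0$. Otherwise, divide by $|Y_N\phi|$ along a subsequence and apply Fatou's lemma. This gives $0\ne y\in\mathcal E_{\le-1}$ with $\mathsf u_y\in\mathcal H$. That is impossible, because $\mathsf u_y(x)=\sum_{\sigma\le-1}x^{1/2+\sigma}a_\sigma$ with some $a_\sigma\neq0$.

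By (S), $\hat\phi\to0$ uniformly on each $[s,1]$ with $s>0$, and hence weakly in $\mathcal H$. Since $G_\infty$ and $\Gamma_\infty$ are compact, (13) gives
$$\|\hat\phi_\lambda-\hat\phi\|\to0,\qquad Y_N\phi_\lambda\to0.$$
All these limits are uniform in $\kappa$.

**Step 3: the determinant.** For each $N$ choose a basis $u_1,\dots,u_d$ of $\mathcal R'$ such that $X_N=(Y_Nu_1,\dots,Y_Nu_d)$ has orthonormal columns. Choose a basis $\phi_1,\dots,\phi_r$ of $\mathcal K$ such that the $\hat\phi_j$ are orthonormal. Define $\mathcal L:\mathcal Z\to\mathbb C^d\oplus\mathbb C^r$ by
$$\mathcal Lv=\Big(N^{1/2}[f(\cdot,-\bar k),v]_0,\ \big([\phi_j,v]_0\big)_{j\le r}\Big),$$
where the first Wronskian is taken column by column.

On $\mathcal R$ we have $\mathcal Lv=(N^{1/2}f(0,-\bar k)^*v(1),\,0)$. On $\mathcal T$, the second component is invertible and independent of $k$. By (8) and a change of basis, the determinant of $\mathcal L$ in the basis $(u_j,\phi_j)$ is $F(k)/c_N$. Here $c_N$ is independent of $k$, and
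$$|c_N|=\text{const}\cdot N^{-d/2-2r}\,v_N\,\gamma_N, \tag{15}$$
where, for fixed bases $u^0_j$ of $\mathcal R'$ and $\phi_j^0$ of $\mathcal K$,
$$v_N=|Y_Nu_1^0\wedge\dots\wedge Y_Nu^0_d|,\qquad\gamma_N=\det\Big(\sum_{n=1}^N\langle\phi_j^0(n),\phi_l^0(n)\rangle\Big)_{j,l}.$$
(If $r=0$, then $\gamma_N=1$.)

Lemma 5(ii) gives $v_N=N^{\beta+o(1)}$. The concentration of $\hat\phi$ at $0$ in Step 2 gives $\gamma_{\lceil sN\rceil}/\gamma_N\to1$ for $0<s<1$, so $\gamma_N=N^{o(1)}$. By (12), $|c_N|=N^{-\alpha+o(1)}$.

By (5),
$$\mathcal L\Psi u=\Big(\omega\big(N^{1/2}Y_Nf(\cdot,-\bar k),Y_Nu_\lambda\big),\ \big(\omega(Y_N\phi_j,Y_Nu_\lambda)+N^2\lambda\langle\hat\phi_j,\hat u_\lambda\rangle\big)_j\Big).$$
Pass to a subsequence with $X_N\to X$. By Lemma 7 and Step 2, the matrix of $\mathcal L\Psi$ tends to
$$\begin{pmatrix}\omega(\mathbf f(-\bar\kappa),U(\kappa)X)&0\\0&\kappa^21_r\end{pmatrix}. \tag{16}$$
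Together with (14), this proves the asserted convergence, with
$$\Phi(\kappa)=\kappa^{2r}\,\mathsf d(\kappa^2)\,\det\omega\big(\mathbf f(-\bar\kappa),U(\kappa)X\big).$$
Note that $|\Phi|$ depends on $X$ only through its range. Also $|\Phi(-\bar\kappa)|=|\Phi(\kappa)|$ by (8).

**Step 4: no zeros off the imaginary axis.** Suppose that $\Phi(\kappa)=0$ with $\operatorname{Re}\kappa>0$. Evaluating Wronskians at infinity shows that $\operatorname{Ran}\mathbf f(\kappa)$ is the annihilator of $\operatorname{Ran}\mathbf f(-\bar\kappa)$. So there are $y\in\operatorname{Ran}X$ and $a\ne0$ with
$$y':=U(\kappa)y=\mathbf f(\kappa)a.$$
If $\kappa$ is real, then $\operatorname{Im}\omega(y',y')=2\kappa|a|^2$. Otherwise it equals $2\operatorname{Im}(\kappa^2)\int_1^\infty|\mathsf u|^2$, where $\mathsf u$ solves (9) with data $y'$. In both cases it is positive.

On the other hand, take $u\in\mathcal R'$ with $Y_Nu\to y$. By (16), there is $\phi\in\mathcal K$ with $\|\hat\phi\|\to0$ such that the second component of $\mathcal L\Psi(u+\phi)$ vanishes. This means that $\Psi(u+\phi)\in\mathcal R$. Thus $v=(u+\phi)_\lambda$ satisfies $v(0)=0$ and $Y_Nv\to y'$. By (5),
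$$\operatorname{Im}[v,v]_N=-2\operatorname{Im}\lambda\sum_{n=1}^N|v(n)|^2\le0.$$
Letting $N\to\infty$ gives a contradiction.

**Step 5: homogeneity.** Assume that $\mathcal E_0=0$ or $J_b^+<\infty$. By Lemma 5(ii), $\operatorname{Ran}X$ is a direct sum of subspaces of the $\mathcal E_\sigma$. Its part in $\mathcal E_0$ is either zero or, by Lemma 6, equal to $\ker A$. So $\operatorname{Ran}X$ is $A$-invariant, and the trace of $A$ on it is $\beta$.

Fix $0<s<1$ and put $N'=\lceil sN\rceil$. By (S),
$$\operatorname{Ran}X_{N'}\to s^A\operatorname{Ran}X=\operatorname{Ran}X,\qquad v_{N'}/v_N\to s^\beta.$$
By (15), $|c_{N'}/c_N|\to s^{-\alpha}$. Computing $|F(\kappa/N)|$ at the two scales $N$ and $N'$ gives
$$|\Phi(s\kappa)|=s^\alpha|\Phi(\kappa)|.$$
In the first quadrant, the harmonic function $\log|\kappa^{-\alpha}\Phi(\kappa)|$ thus depends only on $\arg\kappa$, so it is affine in $\arg\kappa$. Hence $\Phi=\text{const}\cdot\kappa^{\alpha+i\vartheta}$ with $\vartheta$ real, and this extends to the whole domain. The symmetry $|\Phi(-\bar\kappa)|=|\Phi(\kappa)|$ forces $\vartheta=0$. ∎

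## 5. Proofs of Theorem 1 and Corollary 2

**(a)** Take $\lambda=i\eta$ and $N=\lceil\varepsilon\eta^{-1/2}\rceil$, so that $Nk\to\varepsilon e^{i\pi/4}$. Proposition 8 gives $\log|F(k)|=\log|c_N|+O(1)$. By (8),
$$\log|D(2-i\eta)|=(\delta_+^0+o(1))\log\eta.$$
By (4), the left side equals $-\int_0^1\delta_+(t)\,t\,(t^2+\eta^2)^{-1}dt+O(1)$.

**(b)** Every limit $\Phi$ is a multiple of $\kappa^\alpha$. By Cauchy's formula, $kF'(k)/F(k)\to\alpha$ as $k\to0$ along the positive imaginary axis. Hence $\eta\,(D'/D)(2+\eta)\to\delta_+^0$.

Differentiate (4), and write $\xi$ as $J_b^+1_{[1,3]}$ plus a remainder. The first term contributes a function analytic near $2$. The remainder vanishes just to the right of $2$. By analytic continuation,
$$\frac{D'}{D}(2+\eta)=\int_0^1\frac{\delta_+(t)\,dt}{(t+\eta)^2}+O(1),$$
which proves (b).

**(c)** Suppose $2+t$ is not an eigenvalue. By (4), $\pi\delta_+(t)$ is the increment of $\arg D(2+t\zeta)$ along the upper unit semicircle from $\zeta=1$ to $\zeta=-1+i0$.

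Given a sequence $t\to0$, apply Proposition 8 with $N=\lceil\varepsilon t^{-1/2}\rceil$. Along a subsequence, constant multiples of $D(2+t\zeta)$ converge uniformly on the closed semicircle and in a complex neighborhood of $1$. Hypothesis (B) is used here to include the endpoint $-1$. On the semicircle, the limit can vanish only at $1$.

By Hurwitz's theorem, a fixed finite number of zeros tend to $1$. After dividing out the corresponding linear factors, the increments of the argument converge. Each linear factor contributes at most $2\pi$. So $\delta_+$ is bounded, the excluded values of $t$ being covered by right continuity.

If $J_b^+<\infty$, every limit is a nonzero multiple of $\zeta^{(\alpha-L)/2}=\zeta^{\delta_+^0}$. Therefore $\delta_+(t)\to\delta_+^0$.

**(d)** If $C>-\frac14$, then $\mathcal E_0=0$ and no limit $\Phi$ has a zero. So $F(k)\ne0$ for small positive imaginary $k$, and $J_b^+<\infty$. The other assertion is contained in Lemma 6. ∎

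For Corollary 2, Lemma 5(iii) shows that the numbers $|\rho_j^\pm-\frac12|$ are the eigenvalues of the two matrices $(\frac14\mp C_e)^{1/2}$. They are all less than $1$, so (2) reduces to
$$\delta_\pm^0=-\tfrac12\sum_j(\rho_j^\pm-\tfrac12).$$
Now apply (c) and (d). If $C_l=C_r=0$, each $\rho_j^\pm$ is $0$ or $1$, and exactly $J_h^\pm$ of them are $0$. ∎

## 6. The iterated logarithm

We no longer assume (A). Let $h_M$ and $h_{0,M}$ be the compressions of $h$ and $h_0$ to $[1,M]$. Write $\#(h_M<\lambda)$ for the number of eigenvalues of $h_M$ below $\lambda$.

**Lemma 9.** *Let $t>0$ be small and suppose $\sum_{m>M}\|W(m)\|\le\sqrt t/10$. Then, for $\lambda=\pm t$,*
$$\xi(2-\lambda)=\#(h_M<\lambda)-\#(h_{0,M}<\lambda)+O(1),$$
*with a constant depending only on $L$.*

*Proof.* The folded operator $2-H_0$ differs from $h_0$ by rank $d$. Cutting the bond $(M,M+1)$ is a perturbation of rank $2d$. So it suffices to bound the spectral shift function of the two operators on $[M+1,\infty)$.

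Their perturbation determinant is $\det g(M)$. By (7), $\|g(M)-1\|<\frac12$ on the connected set $\{|z|\le1,\ |1-z^2|\ge\sqrt t/2\}$. This set contains $0$ and the points corresponding to $\lambda$ near $\pm t$. There $|\arg\det g(M)|\le d\pi/2$. The formula follows for almost every such $\lambda$, and then at $\pm t$ by left continuity. ∎

Under the hypothesis of Theorem 3, take $M=\lceil Rt^{-1/2}\rceil$ with a large fixed $R\ge1$. Then $\#(h_{0,M}<t)=O(1)$, and eigenvalues of $h_M$ have multiplicity at most $d$. Thus
$$\delta_+(t)=\dim\mathcal M_t+O(1), \tag{17}$$
where $\mathcal M_t$ is the spectral subspace of $h_M$ for $[-t,t]$.

### The upper bound in Theorem 3

Fix $\mu>\nu$, with $\mu<1$ if $c<3/4$. Define $K(n,m)a=(I_ma)(n)$. We claim that
$$\|K(n,m)\|\lesssim\min(n,m)^{1/2-\mu}\max(n,m)^{1/2+\mu}. \tag{18}$$
Let $\Delta$ denote the second difference and put $\psi(n)=n^{1/2+\mu}$. Then $\Delta\psi(n)\ge\|W(n)\|\psi(n)$ for large $n$. Apply the identity
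$$u(n)=u(m)+(n-m)\big(u(m+1)-u(m)\big)+\sum_{m<l<n}(n-l)\Delta u(l)$$
to both $K(\cdot,m)$ and $\psi$. Induction on $n\ge m$ gives $\|K(n,m)\|\le\psi(n)/(\psi(m+1)-\psi(m))$ for large $m$. The ranges of $I_m$ and $I_{m+1}$ span $\mathcal X$, so the finitely many remaining $m$ only change the constant. Constancy of the Wronskian gives $K(m,n)=-K(n,m)^*$, and (18) follows.

Call an interval $I\subset[1,M]$ *short* if the Hilbert–Schmidt norm of $K$ on $I\times I$ is at most $1/(2t)$. If $[1,M]$ is partitioned into $p$ short intervals, then
$$\dim\mathcal M_t\le d(p+1). \tag{19}$$
To see this, group the intervals into adjacent pairs. At the junction $m,m+1$ inside each pair, require $u(m)=u(m+1)=0$. Do the same at the right end of a leftover interval. These are at most $d(p+1)$ linear conditions on $u\in\mathcal M_t$.

Under these conditions, variation of constants gives
$$u(n)=\sum_{m<l\le n}K(n,l)\tau u(l)\quad(n>m),\qquad u(n)=-\sum_{n<l\le m}K(n,l)\tau u(l)\quad(n\le m).$$
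Summing over the intervals, $\|u\|\le\|h_Mu\|/(2t)\le\|u\|/2$. So $u=0$, which proves (19).

Put $N=\epsilon t^{-1/2}$ with a small fixed $\epsilon>0$. On $[N/e,M]^2$ we have $\|K\|\lesssim t^{-1/2}$. So $[N/e,M]$ splits into $O(1)$ short intervals.

If $\mu<1$, the Hilbert–Schmidt norm of $K$ on $[1,N]$ is $O(N^2)$ by (18). That interval is then short, and $\delta_+=O(1)$.

If $\mu>1$, the norm on $[a,b]$ is $O(a^{1-\mu}b^{1+\mu})$. With $q=\frac{\mu+1}{\mu-1}$, each interval
$$\big(Ne^{-q^{j+1}},\,Ne^{-q^j}\big],\qquad j\ge0,$$
has norm $O(N^2)$ and is short. At most $\log\log N/\log q+O(1)$ of them contain an integer. Now (17) and (19) give (3) on letting $\mu\downarrow\nu$.

### Sharpness

We construct many wells, each carrying a state of very small energy. Let $q=\frac{\nu+1}{\nu-1}$. For a large integer $m$, put $s_m=3q^m$. The intervals
$$\mathcal I_j=\big[s_m-q^j(1+\nu^{-1}),\ s_m-q^j(1-\nu^{-1})\big],\qquad\sqrt m\le j\le m,$$
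are adjacent. On each of them take the tent function with slopes $\pm\nu$ that vanishes at the endpoints. It has height $q^j$ at the midpoint $s_m-q^j$.

Mollify the sum of the tents at scale $m$. The result $P_m$ differs from that sum by at most $\nu m$ and is supported in $[q^m-m,3q^m+m]$. It satisfies $|P_m'|\le\nu$ and $|P_m''|\lesssim1/m$.

Let $P$ be the sum of the $P_m$ along a sequence of $m$ with disjoint supports. Define
$$\psi(n)=\psi(1-n)=n^{1/2}e^{P(\log n)}\quad(n\ge1),\qquad V=-\frac{\Delta\psi}{\psi}\,1_L .$$
Since $P''\to0$,
$$n^2\Delta\psi(n)/\psi(n)=P'(\log n)^2-\tfrac14+o(1).$$
Hence $\limsup n^2\|V(n)\|\le c$. For finitely supported $\chi$, the ground state identity reads
$$\langle\psi\chi,(2-H)\psi\chi\rangle=\sum_n\psi(n)\psi(n+1)|\chi(n+1)-\chi(n)|^2 .$$
So $H\le2$ and $J_b^+=0$.

Fix $m$ in the chosen sequence. Let $\chi_j$ be the piecewise linear function on $\mathcal I_j$ that vanishes within distance $1$ of the endpoints and equals $1$ at distance at least $2$ from them. Extend it by zero. For a unit vector $a\in\mathbb C^d$, the function $u(n)=\chi_j(\log n)\psi(n)a$ satisfies
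$$\langle u,hu\rangle\lesssim e^{2\nu m},\qquad\|u\|^2\gtrsim e^{2(s_m-q^j)}e^{2q^j-2\nu m}=e^{2s_m-2\nu m}.$$
Its Rayleigh quotient is thus at most $t_m=\text{const}\cdot e^{4\nu m-2s_m}$.

The supports for different $j$ are disjoint and nonadjacent. They lie in $[1,t_m^{-1/2}]$ for large $m$, because $q^{\sqrt m}/m\to\infty$. Since $h\ge0$, the min–max principle gives
$$\dim\mathcal M_{t_m}\ge d(m-\sqrt m).$$
Finally, $\log\log(1/t_m)=m\log q+O(1)$. By (17), equality holds in (3). ∎

## 7. Proof of Theorem 4

**(a)** Consider even potentials with $V(0)=0$, $V(\pm1)=-c$ and $V(n)\in\{0,-c/n^2\}$ otherwise. They all satisfy $H\le2$. A solution of $H\psi=2\psi$ obeys $\Delta|\psi|\ge|V||\psi|$. If $\psi=o(|n|)$, convexity makes $|\psi|$ constant, and hence zero. So the first sum in (2) vanishes.

It follows that $\delta_+^0=-\frac12$ if $V$ is eventually $0$, and $\delta_+^0=-\sqrt{c+1/4}$ if $V$ is eventually $-c/n^2$.

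For fixed $\eta$, the mean in Theorem 1(a) is continuous in $V\in\ell^1$, by the $L^1$ bound for spectral shift functions. We now alternate the two kinds of tail. At stage $j$, choose $\eta_j<2^{-j}$ for which the mean is within $2^{-j}$ of its current limit. Then switch the tail so far out that the means at $\eta_1,\dots,\eta_j$ change by less than $2^{-j}$. For the resulting potential, the mean has both values as limit points.

**(b)** We use resonant bumps of Wigner–von Neumann type. For $\epsilon=2^{-j}$, solve
$$\varphi'=1-\mathsf W\sin^2\varphi,\qquad\mathsf W(x)=\epsilon x^{-1}\cos2\varphi(x),\qquad\varphi(1)=0.$$
Thus $\varphi$ is the Prüfer angle of $-\mathsf u''+\mathsf W\mathsf u=\mathsf u$. Since $|\varphi'-1|\le1/x$, integration by parts gives
$$\int_x^Xs^{-1}\cos(2l\varphi(s))\,ds=O(1/x),\qquad l=1,2,$$
uniformly in $X\ge x$ and in $\epsilon$. As $\varphi'=1+\frac\epsilon{4x}(1-2\cos2\varphi+\cos4\varphi)$, we obtain
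$$\varphi(X)=X+\tfrac\epsilon4\log X+O(1),\qquad\Big|\int_x^X\mathsf W\Big|\lesssim\frac\epsilon x.$$
By Sturm's theorem, we can choose $X_j$ so that the Dirichlet operator $-d^2/dx^2+\mathsf W$ on $[1,X_j]$ has at least $X_j/\pi+j$ eigenvalues strictly below $1$.

Put $W_j(n)=N_j^{-2}\mathsf W(n/N_j)$ for $N_j<n<X_jN_j$, and $W_j(n)=0$ otherwise. Choose the integers $N_j$ to grow so fast that the following hold.

1. The supports are disjoint, $n^2|W_j(n)|\le\Theta(n)$, and $\sum_{l>j}\|W_l\|_{\ell^1}\le1/(10N_j)$.
2. $\sup_nn\,|\sum_{m>n}W_j(m)|\lesssim2^{-j}$. This follows from uniform convergence of Riemann sums.
3. The Dirichlet operator $-\Delta+W_j$ on $(N_j,X_jN_j)$ has at least $X_j/\pi+j$ eigenvalues below $N_j^{-2}$. This follows from the min–max principle by sampling smooth test functions.
4. With $M_j=\lceil X_jN_j\rceil$, we have $\#(h_{0,M_j}<N_j^{-2})\le2X_j/\pi+2$.

Let $V(n)=V(1-n)=-\sum_jW_j(n)$ for $n\ge1$. By 1, $V$ is summable and obeys the required bound. By 2, it satisfies (A) with $C_l=C_r=0$, so $J_b^+<\infty$. Lemma 9, with 1, 3 and 4, gives
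$$\xi(2-N_j^{-2})\ge2j-O(1).$$
Hence $\delta_+(N_j^{-2})\to\infty$. ∎
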